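\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title[Shokurov's conjecture for bounded fibres]{Shokurov's conjecture for fibrations with bounded generic fibre in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\trdeg}{trdeg}
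\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{abstract}
We prove Shokurov's conjecture on the discriminant of a log Calabi--Yau fibration in every dimension and every positive characteristic, provided that the generic fibre has bounded degree and bounded index. We also bound the multiplicities of fibres of klt Fano fibrations in terms of the Cartier index and of the dimension and degree of the generic fibre. The bounds do not depend on the characteristic. Neither resolution of singularities nor the minimal model program is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inductive study of a Mori fibre space $f:X\to Z$ requires two kinds of uniform control. One has to bound the generic fibre, and one has to bound how badly it degenerates. In positive characteristic, the first problem was recently solved in relative dimension two. Tanaka proved that regular del Pezzo surfaces are bounded once the $p$-degree of the ground field is bounded, and that they are unbounded in general \cite{Tan26}. Bhutani, Tanaka and Waldron extended the boundedness statement to $\epsilon$-lc surfaces \cite{BTW26}.

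This article concerns the second problem, in arbitrary dimension. Let $f:X\to Z$ be a \emph{fibration}, that is, a projective morphism of normal varieties over an F-finite field of characteristic $p>0$ with $f_*\MO_X=\MO_Z$ and $0<\dim Z<\dim X$. We say that $f$ is \emph{of type $(n,d)$} if its generic fibre $F$ has dimension $n$ and carries a very ample divisor $H$ with $H^n\le d$. The fibre $F$ may be geometrically non-reduced.

Let $P$ be a prime divisor over $Z$. A prime divisor $E$ over $X$ \emph{lies above} $P$ if $\ord_E|_{K(Z)}=m(E)\ord_P$ for some integer $m(E)>0$. For a pair $(X,B)$, set
\[
t_P(X,B):=\inf_{E\text{ above }P}\frac{a(E,X,B)}{m(E)},
\]
where $a(E,X,B)$ is the log discrepancy. The \emph{discriminant b-divisor} is $\sum_P(1-t_P(X,B))P$. Shokurov conjectured that its coefficients stay uniformly away from $1$ when $(X,B)$ is $\epsilon$-lc, $K_X+B\sim_{\R,Z}0$, and $-K_X$ is big over $Z$. Our first result establishes this bound for bounded generic fibres, with no bigness assumption.

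\begin{thm}[Corollary \ref{c CY}]\label{intro CY}
Fix positive integers $n,d,r$. Then there is an integer $N>0$, depending only on $n,d,r$, with the following property. Let $f:X\to Z$ be a fibration of type $(n,d)$ with generic fibre $F$, let $\epsilon>0$, and let $(X,B)$ be an $\epsilon$-lc pair with $K_X+B\sim_{\R,Z}0$. Assume that $B|_F$ is a convex combination of effective $\Q$-divisors $B_i$ with $r(K_F+B_i)\sim0$. Then every coefficient of the discriminant b-divisor is at most $1-\epsilon/N$.
\end{thm}

\noindent
The basic case is $r(K_F+B|_F)\sim0$. There is no restriction on the number of the $B_i$, on their singularities, or on the Cartier index of $K_X+B$. For example, if $F=\P^n$, the theorem allows arbitrary real coefficients as long as each horizontal component of $B$ has bounded degree.

For Fano fibrations we obtain the following.

\begin{thm}[Corollary \ref{c Fano}]\label{intro Fano}
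Fix positive integers $n,d,r$. Then there is an integer $N>0$, depending only on $n,d,r$, with the following property. Let $f:X\to Z$ be a fibration of type $(n,d)$ such that $X$ is klt, $rK_X$ is Cartier, and $-K_X$ is $f$-semiample. Then $t_P(X,0)\geq1/N$ for every prime divisor $P$ over $Z$. In particular, every component of a fibre over a codimension one point of $Z$ has multiplicity at most $N$.
\end{thm}

\noindent
For del Pezzo fibrations over a perfect field, \cite{Tan26} and \cite{BTW26} provide the bound $d$, so that $N$ depends only on $r$ and $\dim X$ (Corollary \ref{c dP}).

Both theorems come from the following statement, which makes no assumption on singularities.

\begin{thm}[Section \ref{s fib}]\label{intro main}
Fix positive integers $n,d,r$. Then there is an integer $N>0$, depending only on $n,d,r$, with the following property. Let $f:X\to Z$ be a fibration of type $(n,d)$ with generic fibre $F$, let $(X,B)$ be a pair, and let $S$ be an $f$-semiample Cartier divisor. Assume that
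\begin{enumerate}
\item $K_X+B+\frac1rS\sim_{\R,Z}0$, and
\item $B|_F$ is a convex combination of effective $\Q$-divisors $B_i$ such that $rB_i$ is integral and $r(K_F+B_i)+S|_F\sim0$.
\end{enumerate}
Let $P$ be a prime divisor over $Z$. Then for every $E$ above $P$ there is $E'$ above $P$ such that
\[
m(E')\text{ divides }N\qquad\text{and}\qquad
\frac{a(E',X,B)}{m(E')}\le\frac{a(E,X,B)}{m(E)}.
\]
\end{thm}

\noindent
This also bounds the denominators of the moduli part in the canonical bundle formula, including at wild fibres (Corollary \ref{c denominators}).

\begin{rem}
We do not prove Shokurov's conjecture in full, since our constants depend on $d$ and $r$. The index $r$ is needed for an integrality argument in Proposition \ref{p descent}. We also make no claim about positivity of the moduli part, and hence none about the singularities of $Z$ itself.
\end{rem}

\subsection{Proof of Theorem \ref{intro main}}

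Let $K=K(X)$ and $\kappa=K(Z)$, and filter the coordinate ring of a suitable affine open subset of $F$ by the spaces $V_j$ of functions of degree at most $j$. We regard $a(E,X,B)/m(E)$ as a function $\Psi$ on the valuations of $K$ extending $\ord_P$. The aim is to replace a given valuation, without increasing $\Psi$, by one that is monomial in $n$ functions of bounded degree. An argument with rational polytopes then gives a divisor of bounded multiplicity (Section \ref{s round}).

Suppose that $w$ is monomial in functions $x_1,\dots,x_\ell$ of degree at most $m$, and that the first further function $h$ with transcendental initial form has degree $M\gg m$. By descending induction on $\ell$, we can assume that all the remaining ones have degree $O(M)$. Consider the associated graded field of $w$ as a function field over the subfield $k_1$ generated by the initial forms of degree less than $M$. It has two properties.
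\begin{enumerate}
\item[(a)] It has bounded degree over $k_1$, because the generators of $k_1$ already account for a definite proportion of the functions of degree $O(M)$.
\item[(b)] Its canonical class is tiny compared with the polar divisor of $h$, because $k_1$ has a transcendence basis of degree at most $m$.
\end{enumerate}
By (b), there is a direction in which $w(h)$ decreases with unit speed and $\Psi$ has slope at most $O(m/M)$. Such directions are the valuations above the point $h=\infty$ of a fibration of smaller relative dimension. By (a) and induction on $n$, we may assume that the slope has bounded denominator. It is then nonpositive, so we can move $w$ until $M$ drops.

Property (b) is expressed through the Cartier operator, which divides degrees by $p$ and computes log discrepancies. This lets us work with arbitrary valuations and with algebras that are not finitely generated.

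\subsection{Related results}

\emph{Singularities of fibrations.}
In characteristic zero, Mori and Prokhorov bounded the multiple fibres of terminal del Pezzo fibrations of threefolds \cite{MP09}. Birkar proved Shokurov's conjecture for log bounded general fibres \cite{Bir16}, and later in general, together with a version for polarised log Calabi--Yau fibrations \cite{Bir23}. Theorem \ref{intro CY} is modelled on these results. Their proofs use the minimal model program and resolution of singularities. In positive characteristic, Jiang treats relative dimension one for large $p$ \cite[Theorem 4.1]{Jia26}. Denominators of moduli parts were bounded in characteristic zero by Fujino and Mori \cite{FM00}, in terms of a Betti number of a cover of the fibre.

\medskip
\emph{Valuations.}
The function $\Psi$ is a variant of the weight function of Musta\c{t}\u{a} and Nicaise \cite{MN15}. Temkin studied the closely related K\"ahler seminorm, and proved that its maximality locus is piecewise linear in residue characteristic zero \cite{Tem16}. The description of log discrepancies by Cartier operators is due to Canton \cite{Can20}. The use of Frobenius to produce sections of small degree is familiar from global generation results for test ideals (cf.\ \cite{Sch14}). The only desingularisation result that we use is Cutkosky's local uniformization of Abhyankar valuations \cite{Cut22}, which extends \cite{KK05}.

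\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The letter $k$ denotes an F-finite field of characteristic $p>0$, and $q$ always means $p^e$. A \emph{function field} is a finitely generated extension of $k$.
\item A \emph{pair} $(X,B)$ consists of a normal variety and an effective $\R$-divisor such that $K_X+B$ is $\R$-Cartier. It is \emph{$\epsilon$-lc} if $a(E,X,B)\geq\epsilon$ for every prime divisor $E$ over $X$.
\item Valuations are trivial on $k$ and, unless stated otherwise, real-valued. The trivial valuation is allowed. Sets of valuations carry the topology of pointwise convergence. We write $\Gamma_w$ for the value group, $k(w)$ for the residue field, and $\gr_wK$ for the associated graded ring. The initial form of $a\in K^\times$ is $\wt a\in\gr_wK$.
\item Elements $y_1,\dots,y_\ell\in K^\times$ are \emph{$w$-independent} over a subfield $L$ if their initial forms are algebraically independent over $\gr_wL$. Equivalently, $w(\sum\lambda_Iy^I)=\min w(\lambda_Iy^I)$ for all $\lambda_I\in L$. This is a closed condition on $w$.
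\item A valuation $w$ of a function field $K$, of any rank, is \emph{Abhyankar} if $\dim_\Q(\Gamma_w\otimes\Q)+\trdeg_kk(w)=\trdeg_kK$. Then $\Gamma_w$ and $k(w)$ are finitely generated. Restrictions and composites of Abhyankar valuations are Abhyankar. A valuation is \emph{divisorial} if it is Abhyankar and $\Gamma_w\simeq\Z$. These are the positive multiples of the valuations $\ord_E$.
\end{enumerate}

\begin{thm}[{\cite{Cut22}}]\label{t LU}
Let $\nu$ be an Abhyankar valuation, of any rank, of a function field $K$, and let $\mathfrak s\subset K^\times$ be finite. Then $\nu$ dominates a regular local ring $\MO$, essentially of finite type over $k$ and with fraction field $K$, such that
\begin{enumerate}
\item the residue field of $\MO$ is $k(\nu)$,
\item $\MO$ has regular parameters whose values form a basis of $\Gamma_\nu$, and
\item each element of $\mathfrak s$ is a unit times a Laurent monomial in these parameters.
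\end{enumerate}
\end{thm}

\subsection{Log discrepancies}

Let $K$ be a function field. Fix a nonzero form $\omega$ in the top exterior power of $\Omega_{K/\F_p}$. For a $p$-basis $u=(u_i)$ of $K$, put $\dlog u:=\bigwedge du_i/u_i$. The Cartier operator on top forms is given, for every $p$-basis $u$, by
\[
\mathcal C\Big(\sum_{0\le I_i<p}a_I^p\,u^I\dlog u\Big)=a_0\dlog u.
\]
Define $T:K\to K$ by $T(a):=\mathcal C(a\omega)/\omega$. This map is additive and nonzero, and $T(a^pb)=aT(b)$. For a valuation $w$, set
\[
A(w):=\sup_{Ta\neq0}\frac{w(a)-p\,w(Ta)}{p-1}\in\R\cup\{\infty\}.
\]
The function $A$ is lower semicontinuous and homogeneous in $w$. For every $e\geq1$,
\begin{equation}\label{e A}
(q-1)A(w)=\sup_{T^ea\neq0}\big(w(a)-q\,w(T^ea)\big).
\end{equation}
Indeed, $\geq$ follows by iteration. For $\le$, multiplying $a$ by a $q$-th power leaves $w(a)-qw(T^ea)$ unchanged and turns $T^ea$ into any prescribed element of $K^\times$. Now use induction on $e$.

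Let $w$ be Abhyankar. Take elements whose values form a basis of $\Gamma_w$, together with lifts of a $p$-basis of $k(w)$. The resulting family $u$ satisfies $w(\sum a_I^pu^I)=\min w(a_I^pu^I)$, and a degree count shows that it is a $p$-basis of $K$. We call a $p$-basis with this property \emph{adapted} to $w$. For an adapted $p$-basis,
\begin{equation}\label{e Abh}
\omega=g\dlog u\quad\Longrightarrow\quad T(g^{p-1})=1\quad\text{and}\quad A(w)=w(g)\in\Gamma_w.
\end{equation}
Moreover, $\wt u$ is a $p$-basis of the function field $\wt K:=\Frac(\gr_wK)$. We equip $\wt K$ with the form $\wt g\dlog\wt u$, and denote the resulting objects by $\wt T$ and $\wt A$. For $a\in K^\times$,
\begin{equation}\label{e gr}
\wt T^e(\wt a)=
\begin{cases}
\wt{T^ea}&\text{if }w(a)-qw(T^ea)=(q-1)A(w),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\wt T$ is independent of the adapted $p$-basis.

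If $Y$ is a normal variety with function field $K$, then $\det\Omega_{Y/\F_p}\simeq\omega_{Y/k}$ on the regular locus. So $\dv_Y\omega$ is a canonical divisor, and (\ref{e Abh}) gives
\begin{equation}\label{e div}
A(\ord_E)=1+\ord_E(\dv_Y\omega)
\end{equation}
for every prime divisor $E\subset Y$.

\begin{lem}\label{l dual}
Let $k\subset L\subset K$, and let $a_1,\dots,a_m\in K$ be linearly independent over the separable closure of $L$ in $K$. Let $A(w)<\infty$. Then there are $L$-linear maps $\theta_i:K\to K$ and a constant $\gamma$ such that $\theta_i(a_j)=\delta_{ij}$ and $w(\theta_ia)\geq w(a)-\gamma$ for all $a$.
\end{lem}

\begin{proof}
The field $\bigcap_eLK^q$ is algebraic over $L$, since it lies in $\bigcap_e(\overline LK)^q=\overline L$. It is separable over $L$, since $LK^q$ is so for $e\gg0$. The dimension of the space of $LK^q$-linear relations among the $a_i$ is eventually constant. The reduced echelon basis of this space then has coefficients in $\bigcap_eLK^q$. Hence the $a_i$ are linearly independent over $LK^q$ for some $e$, and we can choose the $\theta_i$ to be $LK^q$-linear. Every $K^q$-linear map $K\to K$ is a finite sum of maps $a\mapsto b\,T^e(b'a)^q$, so the estimate follows from (\ref{e A}).
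\end{proof}

\subsection{A counting lemma}

Let $W\ni1$ be a finite-dimensional subspace of an extension of a field $k_0$, and put $\ell=\trdeg_{k_0}k_0(W)$. Let $W^i$ be the span of the $i$-fold products. Then $\dim W^i\sim e(W)i^\ell/\ell!$ for an integer $e(W)>0$. Assertion (1) below is a case of the Hilbert function bounds of Nesterenko and Chardin (cf.\ \cite{Cha89}).

\begin{lem}\label{l count}
\begin{enumerate}
\item $\dim W\le(\ell+1)e(W)$.
\item Let $U_1\subset U_2\subset\cdots$ be $k_0$-subspaces of an extension of transcendence degree $n$, with $U_iU_j\subset U_{i+j}$ and $\dim U_j\le Dj^n$. Assume that $U_M$ contains $W$ and a transcendence basis. Put $k_1=k_0(W)$. Then, for $j\geq M$,
\[
\dim_{k_1}k_1U_j\le(n+1)^2\,n!\,2^nD\,\frac{M^n}{\dim W}\Big(\frac jM\Big)^{n-\ell}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let us show (1). The case $\ell=0$ is clear. After a purely transcendental extension, we may assume that $k_0$ is infinite. The graded domain $\bigoplus W^i$ is then finite of rank $e(W)$ over a polynomial ring in $\ell+1$ elements of degree one. Choose a rational point $x\in\P^\ell$ at which the corresponding sheaf of algebras $\mathcal E$ is free. If $\dim W>(\ell+1)e(W)$, then a nonzero element of $W$ lies in $\mathfrak m_x^2\mathcal E(1)_x$. Its norm is a nonzero form of degree $e(W)$ vanishing to order at least $2e(W)$ at $x$, which is impossible.

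Let us show (2). Choose a $k_1$-basis of $(k_1U_j)^i$ inside $U_{ij}$ and a $k_0$-basis of $W^{\lfloor ij/M\rfloor}$. Their products are $k_0$-linearly independent in $U_{2ij}$. Letting $i\to\infty$ gives
\[
e(k_1U_j)\,e(W)\,(j/M)^\ell\le n!\,D(2j)^n.
\]
Now apply (1) to $k_1U_j$ over $k_1$ and to $W$ over $k_0$.
\end{proof}

\section{Filtrations and the Cartier operator}\label{s ray}

We fix $K$ and $\omega$ as above. In this section we construct valuations on which $A$ is bounded from above.

\begin{dfn}
Let $k\subset L\subset K$. A \emph{filtration over $L$} is a chain $L=V_0\subset V_1\subset\cdots$ of finite-dimensional $L$-subspaces of $K$ such that $V_iV_j\subset V_{i+j}$ and $R:=\bigcup V_j$ has fraction field $K$. We put $V_x:=V_{\lfloor x\rfloor}$ for real $x\geq0$. The filtration has \emph{cost $D$} if there is $e_0$ such that
\[
T^e(V_j)\subset V_{j/q+D}\qquad\text{for all }j\geq0\text{ and }e\geq e_0.
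\]
No bound on $e_0$ is required.
\end{dfn}

\begin{lem}\label{l base}
Let $V_\bullet$ be a filtration over $L$ of cost $D$. Let $L'\supset L$ be a subfield generated by elements of $R$ and finite over $L(x_1,\dots,x_\ell)$, where $x_i\in V_{m_i}$. Then $L'V_\bullet$ has cost $D+1+\sum m_i$.
\end{lem}

\begin{proof}
Choose a basis $(c_i)$ of $L'$ over $L(x)$ inside $R$. The elements $\lambda c_ix^I$, with $\lambda\in L$ and $0\le I_j<q$, span $L'$ over $L'^q$. For $e\gg0$ they lie in $V_{q(1+\sum m_i)}$.
\end{proof}

Fix a filtration $V_\bullet$ over $L$ of cost $D$. Choose a finitely generated $k$-algebra $R_0\subset R$ with fraction field $K$. Choose $0\neq c\in R_0$ such that $R_0[1/c]$ is regular and $\omega$ generates its canonical module. Since regular rings are strongly F-regular, for every $0\neq a\in R_0$ and $e\gg0$, some power of $c$ lies in $T^e(aR_0)$. Thus $c$ belongs to every nonzero prime ideal of $R$ which is stable under $T^e$ for all $e\gg0$. We call $c$ a \emph{test element}.

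Let $w$ be a valuation with $A(w)<\infty$. For $s\geq0$ and $a\in R$, set
\[
\lambda_s(a):=\sup\Big\{\min_i\,(w(a_i)-si)\ \Big|\ a=\sum_ia_i,\ a_i\in V_i\Big\},
\qquad
\rho_s(a):=\lim_{i\to\infty}\frac{\lambda_s(a^i)}{i}.
\]
Both functions are ultrametric and satisfy $\mu(ab)\geq\mu(a)+\mu(b)$. We have $\rho_s\le\rho_0=w$. If $a\in V_j$, we can merge all terms with $i\geq j$, so only indices $i\le j$ are needed. Therefore
\begin{equation}\label{e Lip}
\rho_s(a)-(s'-s)j\le\rho_{s'}(a)\le\rho_s(a)\qquad(a\in V_j,\ s\le s').
\end{equation}

The next proof adapts Berkovich's construction of multiplicative seminorms \cite[Theorem 1.2.1]{Ber90}.

\begin{prop}\label{p ray}
Let $s\geq0$ and $0\neq g\in cR$. Then there is a valuation $w'$ of $K$ such that
\[
w'|_L=w|_L,\qquad w'\geq\rho_s\text{ on }R,\qquad w'(g)=\rho_s(g),\qquad A(w')\le A(w)+sD.
\]
In particular, $w'\geq w-sj$ on $V_j$.
\end{prop}

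\begin{proof}
Put $A':=A(w)+sD$. We first show that $\mu=\rho_s$ satisfies
\begin{equation}\label{e comp}
q\,\mu(T^ea)\geq\mu(a)-(q-1)A'\qquad(a\in R,\ e\geq e_0).
\end{equation}
Applying $T^e$ to a decomposition of $a$ gives
\[
q\lambda_s(T^ea)\geq\lambda_s(a)-(q-1)A(w)-qsD.
\]
Assume that $b:=T^ea\neq0$, and put $n_i=(q^i-1)/(q-1)$. Since $T^e(ab^{-q})=1$, we have $T^{ei}((ab^{-q})^{n_i})=1$, and so
\[
b^2=T^{ei}\big(a^{n_i}b^{2q^i-qn_i}\big).
\]
Both exponents are nonnegative. Apply the inequality for $\lambda_s$ to $T^{ei}$, divide by $q^i$, and let $i\to\infty$. We get
\[
2\rho_s(b)\geq\lambda_s(b^2)\geq\frac{\rho_s(a)}{q-1}+\Big(2-\frac q{q-1}\Big)\rho_s(b)-A'.
\]
As $\rho_s(b)$ is finite, this is (\ref{e comp}).

Consider the ultrametric functions $\mu:R\to\R\cup\{\infty\}$ which satisfy (\ref{e comp}) and
\[
\mu(ab)\geq\mu(a)+\mu(b),\qquad\mu(a^i)=i\mu(a),\qquad\mu\geq\rho_s,\qquad\mu(g)=\rho_s(g).
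\]
By Zorn's lemma, there is a maximal one, say $\mu$. For $b\in R$ with $\mu(b)<\infty$, the increasing limit
\[
\mu_b(a):=\lim_{i\to\infty}\big(\mu(ab^i)-i\mu(b)\big)\geq\mu(a)
\]
has all these properties except possibly the last. For (\ref{e comp}), use $T^e(ab^{qi})=b^iT^e(a)$. Since $\mu_g(g)=\mu(g)$, maximality gives $\mu_g=\mu$. Hence $\mu(ag)=\mu(a)+\mu(g)$ for all $a$. It follows that $\mu_b(g)=\mu(g)$, and so $\mu_b=\mu$, for every such $b$. Thus $\mu(ab)=\mu(a)+\mu(b)$ for all $a,b\in R$.

The prime ideal $\{\mu=\infty\}$ does not contain $c$, and it is stable under $T^e$ by (\ref{e comp}). So it is zero, and $\mu$ extends to a valuation $w'$ of $K$. Writing $a/b=ab^{q-1}/b^q$, we see that (\ref{e comp}) holds on $K$. Hence $A(w')\le A'$ by (\ref{e A}). Finally, $w'\geq w$ on the field $L$ forces equality there.
\end{proof}

The valuation $w'$ need not be Abhyankar. The following result will bring us back to Abhyankar valuations.

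\begin{prop}\label{p start}
Assume that $K/L$ is transcendental, and let $s>0$. Then there is a valuation $w'$ such that $w'|_L=w|_L$, $w'\geq w-sj$ on each $V_j$, $A(w')\le A(w)+sD$, and some element of $R$ is $w'$-independent over $L$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}\label{s1 start}
There are $s_1>0$ and $g\in cR$ with $\rho_{s_1}(g)<w(g)$.
\end{step}

Suppose not. Choose nonzero $a,b\in R$ with $Ta=b$. Put $n_e=(q-1)/(p-1)$ and $b_e=a^{n_e}b^{2q-pn_e}$. As above, $T^e(b_e)=b^2$. There is a constant $\gamma$ with $b_e\in V_{\gamma q}$ and $w(b_e)\geq-\gamma q$ for all $e$.

Fix $0\neq g\in cR$ and $s_1>0$. For $e\gg0$ we have $\lambda_{s_1}(g^q)>q(w(g)-1)$. Splitting a decomposition at the index $q$, we get
\[
g^q=g'+g'',\qquad g'\in V_q,\qquad w(g'')\geq q(w(g)-1+s_1).
\]
Then $b^2g=T^e(b_eg')+T^e(b_eg'')$. The first term lies in $V:=V_{\gamma+1+D}$. The second has value at least $w(g)-1+s_1-\gamma-|A(w)|$. Since $s_1$ is arbitrary, every element of $b^2cR$ is a $w$-adic limit of elements of $V$.

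Take $y\in R$ transcendental over $L$. Apply Lemma \ref{l dual} to the elements $b^2cy^j$ for $0\le j\le\dim_LV$. If $a_j\in V$ is close enough to $b^2cy^j$, then the matrix $(\theta_i(a_j))$ is invertible. So the $a_j$ are linearly independent over $L$, which is absurd.

\begin{step}
Construction of $w'$.
\end{step}

By Step \ref{s1 start} and Proposition \ref{p ray}, there is a valuation $v$ with $v|_L=w|_L$ for which
\[
\sigma:=\sup\{(w(a)-v(a))/j\mid j\geq1,\ 0\neq a\in V_j\}
\]
is positive and finite. Note that $v\geq\rho_\sigma$. We may assume $s<\sigma$. Choose $j_0\geq1$ and $a\in V_{j_0}$ with $w(a)-v(a)>(\sigma-s)j_0$. For $i\gg0$, the element $g=ca^i$ lies in some $V_j$ with $w(g)-v(g)>(\sigma-s)j$. By (\ref{e Lip}),
\[
\rho_s(g)\le\rho_\sigma(g)+(\sigma-s)j\le v(g)+(\sigma-s)j<w(g)=\rho_0(g).
\]
The function $s'\mapsto\rho_{s'}(g)$ is continuous. So for some $s'\in(0,s)$ its value is outside the countable group $\Q\,w(L^\times)$. Apply Proposition \ref{p ray} to $s'$ and $g$.
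\end{proof}

\section{Reduction to valuations of bounded degree}\label{s degree}

\subsection{Setting}

\begin{dfn}\label{d datum}
Let $n\geq0$ and $D,r\geq1$ be integers. A \emph{datum of type $(n,D,r)$} consists of the following.
\begin{enumerate}
\item Function fields $\kappa\subset K$ over some F-finite field $k$, with $\trdeg_\kappa K=n$, and a divisorial valuation $\zeta$ of $\kappa$ with value group $\Z$. We write $\Val$ for the set of valuations of $K$ extending $\zeta$.
\item A nonzero top form $\omega$ and a filtration $V_\bullet$ over $\kappa$ of cost $D$. We require that $\dim_\kappa V_j\le Dj^n$ for $j\geq1$, and that $V_1$ contains a transcendence basis $z_1,\dots,z_n$ of $K/\kappa$.
\item An integer $l>0$ and a nonempty finite set $\mathfrak a\subset V_{Dl}\setminus\{0\}$. We put
\[
\phi(w):=\frac1l\min_{a\in\mathfrak a}w(a),
\]
and require that $r\phi(w)\in\Gamma_w$ for every Abhyankar $w\in\Val$.
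\end{enumerate}
We set $\Psi:=A-\phi$. By (\ref{e Abh}), $r\Psi(w)\in\Gamma_w$ for every Abhyankar $w\in\Val$.
\end{dfn}

Here is the valuative form of the main theorem.

\begin{thm}\label{t val}
There is an integer $N=N(n,D,r)>0$ with the following property. Take a datum of type $(n,D,r)$, a valuation $v\in\Val$ with $A(v)<\infty$, and a finite set $\mathfrak b\subset V_1\setminus\{0\}$. Then there are finitely many divisorial $w_i\in\Val$ with $\Gamma_{w_i}\subset\frac1N\Z$, and real numbers $\mu_i\geq0$ with $\sum\mu_i=1$, such that
\[
\sum\mu_i\Psi(w_i)\le\Psi(v)\qquad\text{and}\qquad\sum\mu_iw_i(b)=v(b)\quad(b\in\mathfrak b).
\]
\end{thm}

The proof occupies this section and the next, and is by induction on $n$. If $y_1,\dots,y_n\in V_M$ are algebraically independent over $\kappa$, then
\begin{equation}\label{e degree}
[K:\kappa(y)]\le n!\,DM^n.
\end{equation}
To see this, multiply a basis of $K/\kappa(y)$ contained in $R$ by the monomials in $y$, and compare with the bound on $\dim V_j$. In particular, the theorem holds for $n=0$. From now on we assume that $n\geq1$ and that it holds for all smaller $n$.

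We may assume that $\kappa$ is separably closed in $K$. Indeed, the separable closure $\kappa_1$ has degree at most $n!D$ by (\ref{e degree}). The filtration $\kappa_1V_\bullet$ has cost $D$, because $\kappa_1=\kappa_1^q\kappa$. So we can replace $\kappa$ by $\kappa_1$, after multiplying $v$ by the ramification index of $v|_{\kappa_1}$ over $\zeta$.

Under this assumption, every $V_j$ has an orthogonal basis for every $w\in\Val$ with $A(w)<\infty$. Indeed, by Lemma \ref{l dual}, $w$ extends to a norm on $\widehat\kappa\otimes_\kappa V_j$. This space has an orthogonal basis because $\widehat\kappa$ is complete and discretely valued \cite[Section 2.4]{BGR84}, and such a basis can be approximated in $V_j$.

\subsection{Three lemmas on valuations}

Put $m_0:=4D+n+1$.

\begin{lem}\label{l compact}
For $v\in\Val$ and $\tau\in\R$, the set of $w\in\Val$ with $w=v$ on $V_{m_0}$ and $\Psi(w)\le\tau$ is compact.
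\end{lem}

\begin{proof}
Since $\Psi$ is lower semicontinuous, it suffices to bound $w(a)$ on this set for each $a\in K^\times$. Choose a basis $(c_i)$ of $K/\kappa(z)$ consisting of elements of $R$ that are integral over $\kappa[z]$. The elements $b=\lambda c_iz^I$, with $\lambda\in\kappa$ and $0\le I_j<q$, span $K$ over $K^q$. For each of them, $w(b)$ is bounded below on our set.

Take $a\in\mathfrak a$, a large $e$, and $i=\lceil2q/l\rceil$. For some $b$ as above, $T^e(a^ib)$ is a nonzero element of $V_{m_0}$, so its value is independent of $w$. By (\ref{e A}),
\[
il\,\phi(w)\le i\,w(a)\le(q-1)A(w)+O(1).
\]
Since $il\geq2q$ and $A-\phi\le\tau$, the function $A$ is bounded above on our set. The same argument with any $0\neq a\in R$ and $i=1$ then bounds $w(a)$ from above. Hence $w(a)$ is bounded for each $a\in\kappa(z)^\times$. As $K$ is algebraic over $\kappa(z)$, it is bounded for each $a\in K^\times$.
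\end{proof}

\begin{lem}\label{l constant}
Let $w\in\Val$ with $A(w)<\infty$, and let $\kappa\subset L\subset K$. Assume that no element of $V_M$ is $w$-independent over $L$. Then there are finitely many nonzero $b_i\in L[V_M]$ and $\delta>0$ with the following property. If $w'|_L=w|_L$ and $w'(b_i)>w(b_i)-\delta$ for all $i$, then $w'=w$ on $V_M$, and no element of $V_M$ is $w'$-independent over $L$.
\end{lem}

\begin{proof}
Let $(a_j)$ be an orthogonal basis of $V_M$. The graded domain $G=\gr_wL[(\wt a_j)]$ is finite over $\gr_wL$, so its nonzero homogeneous elements are invertible. Choose finitely many homogeneous generators of the ideal of relations among the $\wt a_j$, including the minimal polynomial of each $\wt a_j$. Lift their coefficients to $L$ and evaluate at $(a_j)$. We obtain elements whose values exceed the degrees of the relations. Let the $b_i$ be the nonzero ones, and let $\delta$ be smaller than each excess.

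For $w'$ as in the statement, the minimal polynomials force $w'(a_j)=w(a_j)$. The $w'$-initial forms of the $a_j$ then satisfy all the relations. This gives a graded homomorphism $G\to\gr_{w'}K$ over $\gr_wL$, which must be injective. So $(a_j)$ is orthogonal for $w'$ too, and both claims follow.
\end{proof}

Let $w\in\Val$ be Abhyankar. Put $\wt K=\Frac(\gr_wK)$ and $k_0=\Frac(\gr_w\kappa)$. For a valuation $\eta$ of $\wt K$, set
\[
\wt\phi(\eta):=\frac1l\min\{\eta(\wt a)\mid a\in\mathfrak a,\ w(a)=l\phi(w)\},
\qquad\wt\Psi:=\wt A-\wt\phi.
\]
We think of $\eta$ as a tangent direction at $w$.

\begin{lem}\label{l deform}
Let $\eta$ be an Abhyankar valuation of $\wt K$ which is trivial on $k_0$. Let $\mathfrak s\subset K^\times$ be finite, and let $y_1,\dots,y_\ell\in K^\times$ have initial forms that are $\eta$-independent over $k_0$. Then, for all small $t>0$ outside a countable set, there is an Abhyankar $w_t\in\Val$ such that
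\begin{enumerate}
\item $w_t(a)=w(a)+t\eta(\wt a)$ for $a\in\mathfrak s\cup\{y_1,\dots,y_\ell\}$,
\item $y_1,\dots,y_\ell$ are $w_t$-independent over $\kappa$, and
\item $\Psi(w_t)=\Psi(w)+t\psi$ for a constant $\psi\le\wt\Psi(\eta)$.
\end{enumerate}
Moreover, $r\wt\phi(\eta)\in\Gamma_\eta$.
\end{lem}

\begin{proof}
The formula $\nu(a)=(w(a),\eta(\wt a))$ defines a valuation with values in $\R^2$, ordered lexicographically. It is the composite of $w$ and $\eta|_{k(w)}$, so it is Abhyankar.

Choose a transcendence basis $x$ of $\kappa/k$ which is $\zeta$-independent over $k$. Choose a finite subset of $\kappa^\times$ whose values distinguish $\zeta$ from the finitely many other extensions of $\zeta|_{k(x)}$. Add this subset, $x$, $y$ and $\mathfrak a$ to $\mathfrak s$, and apply Theorem \ref{t LU}.

Let $w_t$ be the monomial valuation of $\MO$ that gives each regular parameter $u_i$ the weight $w(u_i)+t\eta(\wt u_i)$. For small $t>0$ outside a countable set, these weights are positive and $\Q$-linearly independent. Then (1) holds. The rings $\gr_\nu K$ and $\gr_{w_t}K$ are the same Laurent polynomial ring over $k(\nu)$, and the elements of $\mathfrak s$ have the same initial forms in both. Hence $(x,y)$ is $w_t$-independent over $k$. This gives $w_t|_\kappa=\zeta$ and (2).

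The regular parameters, together with lifts to $\MO$ of a $p$-basis of $k(\nu)$, form a $p$-basis $u$. It is adapted to $w_t$ and to $\nu$, hence also to $w$. Write $\omega=g\dlog u$. The monomial expansion of an element of $\MO$ has finitely many minimal exponents, so $w_t(g)=w(g)+t\eta(\wt g)$ for small $t$. By (\ref{e Abh}),
\[
A(w_t)=A(w)+t\eta(\wt g).
\]
Since $\wt T(\wt g^{\,p-1})=1$, we have $\eta(\wt g)\le\wt A(\eta)$. Also $\phi(w_t)=\phi(w)+t\wt\phi(\eta)$ for small $t$. This proves (3).

Finally, $r\phi(w)+tr\wt\phi(\eta)$ lies in $\Gamma_{w_t}\subset\Gamma_w+t\Gamma_\eta$ for uncountably many $t$. Two such $t$ use the same element of $\Gamma_w\times\Gamma_\eta$, so $r\wt\phi(\eta)\in\Gamma_\eta$.
\end{proof}

\subsection{A direction of descent}

The next proposition is the only place where the induction on $n$ is used.

\begin{prop}\label{p descent}
For every integer $C\geq1$ there is an integer $C'=C'(C,n,D,r)\geq2$ with the following property. Let $w\in\Val$, let $m\geq1$ and $M\geq C'm$, and let
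\[
x_1,\dots,x_\ell\in V_m,\qquad h\in V_M,\qquad y_1,\dots,y_{n-\ell-1}\in V_{CM}
\]
be $w$-independent over $\kappa$. Assume that no element of $V_{M-1}$ is $w$-independent over $\kappa(x)$. Then $\wt K$ has a divisorial valuation $\eta$, trivial on $k_0(\wt x)$, with
\[
\eta(\wt h)=-1\qquad\text{and}\qquad\wt\Psi(\eta)\le0.
\]
\end{prop}

\begin{proof}
Note that $w$ is Abhyankar. Let $U_j\subset\wt K$ be the $k_0$-span of the initial forms of the elements of $V_j$. As $V_j$ has an orthogonal basis, $\dim_{k_0}U_j=\dim_\kappa V_j$. By (\ref{e gr}) and $k_0=k_0^q\cdot\gr_w\kappa$, the filtration $U_\bullet$ has cost $D$. Put
\[
k_1:=k_0(U_{M-1}).
\]
By assumption, this is a finite extension of $k_0(\wt x)$.

Counting monomials in $z$ gives $\dim U_{M-1}\geq M^n/n!$. So Lemma \ref{l count}(2) gives $\Lambda=\Lambda(C,n,D)$ with the following property. If $L$ is generated over $k_1$ by elements of $U_{CM}$, then
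\begin{equation}\label{e small}
\dim_LLU_j\le\Lambda\,(j/M)^{\trdeg_L\wt K}\qquad(j\geq CM).
\end{equation}

\setcounter{step}{0}
\begin{step}\label{s1 descent}
There is a valuation $\eta_0$ of $\wt K$, trivial on $k_1$, such that
\[
\eta_0(\wt h)\le-\frac M{2\Lambda}\qquad\text{and}\qquad\wt\Psi(\eta_0)\le2D+nm+1.
\]
\end{step}

By Lemma \ref{l base}, the filtration $k_1U_\bullet$ has cost $D+nm+1$. The point is that this number does not involve $M$. Let $c$ be a test element, and put $g=c\wt h^{\,i}$ for a large $i$. Apply Proposition \ref{p ray} to the trivial valuation, to $s=1$ and to $g$. We get $\eta_0$, trivial on $k_1$, with
\[
\eta_0\geq-j\text{ on }k_1U_j,\qquad\wt A(\eta_0)\le D+nm+1,\qquad
\eta_0(g)=-\inf\{j/a\mid g^a\in k_1U_j\}.
\]
In particular, $\wt\phi(\eta_0)\geq-D$, which gives the bound on $\wt\Psi(\eta_0)$.

The field $\wt K$ is a function field in one variable over $L:=k_1(\wt y)$. Comparing polar divisors gives $[\wt K:L(g)]\geq i-O(1)$, where $O(1)$ is independent of $i$. Suppose that $g^a\in k_1U_j$. Multiply a basis of $\wt K/L(g)$ contained in $\bigcup U_{j'}$ by the powers $1,g,\dots,g^{ab-1}$. The products are linearly independent over $L$ and lie in $LU_{bj+j_0}$, where $j_0$ is independent of $b$. Letting $b\to\infty$ in (\ref{e small}), we obtain
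\[
a\,[\wt K:L(g)]\le\Lambda j/M.
\]
Hence $\eta_0(g)\le-(i-O(1))M/\Lambda$. Since $\eta_0(c)$ is bounded below independently of $i$, the claim follows for $i\gg0$.

\begin{step}
Application of the induction hypothesis.
\end{step}

Take $k_1$ as ground field. Put $\kappa':=k_1(\wt h)$, and let $\zeta'$ be its valuation at $\wt h=\infty$. Set $V_j':=\kappa'U_{CMj}$. By Lemma \ref{l base}, the filtration $\kappa'U_\bullet$ has cost $D+nm+M+1\le(D+n+2)M$. So $V'_\bullet$ has cost $D+n+3$. By (\ref{e small}),
\[
\dim_{\kappa'}V_j'\le\Lambda C^nj^{n-\ell-1},
\]
and $V_1'$ contains the transcendence basis $\wt y$. The function $\wt\phi$ satisfies Definition \ref{d datum}(3), by the last assertion of Lemma \ref{l deform}. Thus $\kappa'\subset\wt K$ carries a datum of type $(n-\ell-1,D',r)$, where $D'$ depends only on $C,n,D$. Let $N'$ be a common multiple of the integers $N(n',D',r)$ for $n'<n$.

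The valuation $\eta_0/|\eta_0(\wt h)|$ extends $\zeta'$. By Step \ref{s1 descent} and Theorem \ref{t val}, there is a divisorial valuation $\eta$ extending $\zeta'$ with
\[
\wt\Psi(\eta)\le\frac{2\Lambda(2D+nm+1)}M
\qquad\text{and}\qquad
\wt\Psi(\eta)\in\frac1{rN'}\Z.
\]
If $C'>2\Lambda(2D+n+1)rN'$, these two conditions imply $\wt\Psi(\eta)\le0$.
\end{proof}

\subsection{The reduction}

\begin{prop}\label{p degree}
For $0\le\ell\le n$ there is an integer $C_\ell=C_\ell(n,D,r)\geq1$ with the following property. Let $v\in\Val$ with $A(v)<\infty$, let $m\geq m_0$, and let $x_1,\dots,x_\ell\in V_m$ be $v$-independent over $\kappa$. Then there is $w\in\Val$ such that
\begin{enumerate}
\item $w=v$ on $V_{m_0}$ and on $\kappa(x)$,
\item $\Psi(w)\le\Psi(v)$, and
\item $V_{C_\ell m}$ contains $n$ elements that are $w$-independent over $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
We use descending induction on $\ell$, starting from $C_n=1$. Let $\ell<n$, and let $C'$ be the constant of Proposition \ref{p descent} for $C=C_{\ell+1}$. Put $L=\kappa(x)$. For $\tau\geq\Psi(v)$, let $\mathcal X_\tau$ be the set of $w\in\Val$ satisfying (1) and $\Psi(w)\le\tau$. It is compact by Lemma \ref{l compact}. Let $\mathcal X_\tau(M)\subset\mathcal X_\tau$ consist of those $w$ for which some element of $V_M$ is $w$-independent over $L$. This subset is closed by Lemma \ref{l constant}.

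\setcounter{step}{0}
\begin{step}\label{s1 degree}
If $\tau>\Psi(v)$, then $\mathcal X_\tau(M)\neq\emptyset$ for some $M$.
\end{step}

We may assume that $v\notin\mathcal X_\tau(m_0)$. By Lemma \ref{l base}, we can apply Proposition \ref{p start} to $v$ and the filtration $LV_\bullet$, with a small $s$. The resulting valuation $w$ has $\phi(w)\geq\phi(v)-sD$, so $\Psi(w)\le\tau$. By Lemma \ref{l constant}, $w=v$ on $V_{m_0}$. Some element of $LR$ is $w$-independent over $L$. After clearing a denominator in $\kappa[x]$, it lies in some $V_M$.

\begin{step}\label{s2 degree}
If $\tau>\Psi(v)$, then $\mathcal X_\tau(C'm)\neq\emptyset$.
\end{step}

Let $M$ be minimal with $\mathcal X_\tau(M)\neq\emptyset$, and suppose that $M>C'm$. Fix $h\in V_M$ for which the set
\[
\mathcal Y:=\{w\in\mathcal X_\tau\mid h\text{ is $w$-independent over }L\}
\]
is nonempty. It is compact, so some $w\in\mathcal Y$ minimises $w(h)$. Apply the induction hypothesis to $w$ and $(x,h)$, with $M$ in place of $m$. This keeps us in $\mathcal Y$ and does not change $w(h)$. So we may assume that $(x,h)$ extends to $n$ $w$-independent elements of $V_{C_{\ell+1}M}$.

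By minimality of $M$, no element of $V_{M-1}$ is $w$-independent over $L$. Let $\eta$ be given by Proposition \ref{p descent}. Apply Lemma \ref{l deform} to $\eta$ and $(x,h)$, taking for $\mathfrak s$ the elements given by Lemma \ref{l constant} for $w$ and $V_{M-1}$. Since $m_0\le M-1$, for suitable small $t$ we get $w_t\in\mathcal Y$ and $w_t(h)=w(h)-t$. This contradicts the choice of $w$.

\begin{step}
Conclusion.
\end{step}

By Step \ref{s2 degree} and compactness, $\mathcal X_{\Psi(v)}(C'm)=\bigcap_{\tau>\Psi(v)}\mathcal X_\tau(C'm)$ is nonempty. Apply the induction hypothesis to one of its points, with $C'm$ in place of $m$. The proposition holds with $C_\ell=C'C_{\ell+1}$.
\end{proof}

\section{Reduction to divisors of bounded multiplicity}\label{s round}

\begin{proof}[Proof of Theorem \ref{t val}]
All constants in this proof depend only on $n,D,r$. Put $M=C_0m_0$. By Proposition \ref{p degree} with $\ell=0$, we may assume that there are $y_1,\dots,y_n\in V_M$ which are $v$-independent over $\kappa$.

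For $\xi\in\R^n$, let $\Val_\xi$ be the set of $w\in\Val$ for which $y$ is $w$-independent and $w(y_i)=\xi_i$. These valuations are Abhyankar. Since $K/\kappa(y)$ is finite, the union of the $\Val_\xi$ over a compact set of $\xi$ is compact. Put $N_1=n!D(M+1)^n$. By (\ref{e degree}),
\begin{equation}\label{e group}
N_1!\,\Gamma_w\subset\Z+\Z\xi_1+\dots+\Z\xi_n\qquad(w\in\Val_\xi).
\end{equation}
We call $\xi$ \emph{generic} if $1,\xi_1,\dots,\xi_n$ are linearly independent over $\Q$.

\setcounter{step}{0}
\begin{step}\label{s1 round}
There is a constant $N_2\geq1$ with the following property. Let $\mathcal L$ be the set of affine functions on $\R^n$ whose coefficients lie in $\frac1{rN_1!}\Z$ and whose linear coefficients have absolute value at most $N_2$. If $\xi$ is generic and $w\in\Val_\xi$, then $\Psi(w)$ and each $w(b)$, $b\in\mathfrak b$, are of the form $\alpha(\xi)$ with $\alpha\in\mathcal L$.
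\end{step}

Every element of $\Q\Gamma_w$ is uniquely the value at $\xi$ of a rational affine function. Call the largest absolute value of a linear coefficient its \emph{slope}. In view of (\ref{e group}), we only have to bound slopes.

Let $0\neq a\in V_j$ with $j\geq1$. The elements $a^iy^I$ with $0\le i\le N_1$ and $|I|\le N_1j$ lie in $V_{N_1j(M+1)}$, and their number exceeds its dimension. In a linear relation among them, two terms have the same minimal value, and they involve different powers of $a$ because $\xi$ is generic. So $w(a)$ has slope at most $N_1j$. This bounds the slopes of $w(b)$ and $\phi(w)$.

It remains to treat $A(w)$. Choose $c_i\in R$ whose initial forms span $\gr_wK$ over $\gr_w\kappa(y)$. The initial forms of the elements $a=\lambda c_iy^I$, with $\lambda\in\kappa^\times$ and $0\le I_j<q$, span $\gr_wK$ over its $q$-th powers. So $\wt T^e(\wt a)\neq0$ for one of them, and (\ref{e gr}) gives
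\[
(q-1)A(w)=w(a)-q\,w(T^ea).
\]
For $e\gg0$ we have $a\in V_{(nM+1)q}$ and $T^ea\in V_{nM+1+D}$. Hence $A(w)$ has slope at most $4N_1(nM+1+D)$.

\begin{step}\label{s2 round}
Let $w\in\Val_\xi$, and let $0\neq\delta\in\R^n$ be such that the line $\xi+\R\delta$ contains a generic point. Then there are $\alpha,\alpha_b\in\mathcal L$ with $\alpha(\xi)=\Psi(w)$ and $\alpha_b(\xi)=w(b)$ for which the following holds. For all small $t>0$ outside a countable set, some $w_t\in\Val_{\xi+t\delta}$ satisfies
\[
\Psi(w_t)=\alpha(\xi+t\delta)\qquad\text{and}\qquad w_t(b)=\alpha_b(\xi+t\delta)\quad(b\in\mathfrak b).
\]
\end{step}

Extend to $\wt K$ the monomial valuation of $k_0(\wt y)$ over $k_0$ with weights $\delta$, and apply Lemma \ref{l deform}. The numbers $\Psi(w_t)$ and $w_t(b)$ are affine in $t$, with constant terms $\Psi(w)$ and $w(b)$. All but countably many points of the line are generic, and $\mathcal L$ is countable. By Step \ref{s1 round}, each of these affine functions agrees with one member of $\mathcal L$ for two values of $t$, hence for all $t$.

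\begin{step}
Conclusion.
\end{step}

The hyperplanes $\{\alpha=\alpha'\}$ with $\alpha,\alpha'\in\mathcal L$ form a locally finite arrangement. It includes the hyperplanes on which a coordinate is an integer. So the closures of its chambers are polytopes. By Cramer's rule, their vertices lie in $\frac1{N_3}\Z^n$ for a constant $N_3$.

Let $v\in\Val_{\xi^0}$, and apply Step \ref{s2 round} to $v$ in the direction of a generic point. We obtain $\alpha,\alpha_b\in\mathcal L$ with $\alpha(\xi^0)=\Psi(v)$ and $\alpha_b(\xi^0)=v(b)$. We also obtain an open chamber $\sigma$ with $\xi^0\in\overline\sigma$ such that the closed set
\[
\Sigma:=\{\xi\in\overline\sigma\mid\text{some }w\in\Val_\xi\text{ has }\Psi(w)\le\alpha(\xi)\text{ and }w(b)=\alpha_b(\xi)\text{ for all }b\in\mathfrak b\}
\]
contains a generic point $\xi^1\in\sigma$.

We claim that $\Sigma$ contains every vertex $\xi^2$ of $\overline\sigma$. Let $\xi$ be the point of $\Sigma\cap[\xi^1,\xi^2]$ nearest to $\xi^2$, with corresponding valuation $w$. Suppose that $\xi\neq\xi^2$, so that $\xi\in\sigma$. Apply Step \ref{s2 round} to $w$ and $\delta=\xi^2-\xi^1$. This gives $\alpha',\alpha_b'\in\mathcal L$ with $\alpha'(\xi)\le\alpha(\xi)$ and $\alpha_b'(\xi)=\alpha_b(\xi)$. Since $\sigma$ is a chamber, $\alpha'\le\alpha$ on $\sigma$ and $\alpha_b'=\alpha_b$. So $\Sigma$ contains points nearer to $\xi^2$, a contradiction.

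Write $\xi^0$ as a convex combination of the vertices, with coefficients $\mu_i$, and let $w_i$ be the corresponding valuations. Since $\alpha$ and the $\alpha_b$ are affine, the two required relations hold. By (\ref{e group}), each $w_i$ takes values in $\frac1{N_1!N_3}\Z$, and in particular it is divisorial.
\end{proof}

\section{Singularities of fibrations}\label{s fib}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{intro main}]
Put $K=K(X)$, $\kappa=K(Z)$ and $\zeta=\ord_P$. Since $\kappa$ is infinite, there is a finite linear projection $\pi:F\to\P^n_\kappa$. It has degree at most $d$. Let $z_1,\dots,z_n$ be the affine coordinates. We may take $H$ to be the pullback of the hyperplane at infinity. Degrees of divisors on $F$ are taken with respect to $H$.

\setcounter{step}{0}
\begin{step}\label{s1 main}
There is a nonzero top form $\omega$ such that $G:=\dv_F\omega+(n+1)H$ is effective and $\deg G\le2d^2$.
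\end{step}

Choose top forms $\omega_i$ that are regular on $F\setminus H$ and form a basis of the space of top forms over $\kappa(z)$. For each $e$, there is $\theta=\lambda z^I\omega_i$, with $\lambda\in\kappa$ and $0\le I_j<q$, such that $\omega:=\mathcal C^e\theta\neq0$. For $e\gg0$ we have $\dv_F\theta\geq-(n+1)qH$. Along a prime divisor $Q\subset F$, the formula for $\mathcal C$ in an adapted $p$-basis gives
\[
1+\ord_Q\omega\geq(1+\ord_Q\theta)/q>-(n+1)\ord_QH.
\]
So $G\geq0$.

Put $\mathcal E=\pi_*\MO_F$. The field $K$ is spanned over $\kappa(z)$ by monomials of degree less than $d$ in the elements of $H^0(F,H)$. Thus $\mathcal E(d-1)$ is generically generated by global sections, and $\deg\mathcal E\geq-d^2$. By duality, $\pi_*\MO_F(G)\simeq\mathcal E^\vee$. Therefore $\deg G=\deg\mathcal E^\vee-\deg\mathcal E\le2d^2$.

\begin{step}
Construction of a datum.
\end{step}

Take $K_X=\dv_X\omega$ and $K_F=\dv_F\omega$, and write $B|_F=\sum\beta_iB_i$ as in (2). Replacing $S$ by a linearly equivalent divisor, we may assume that
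\[
r(K_F+B_1)+S|_F=0.
\]
Since $S|_F$ is nef, $\deg(rB_1)\le-r\deg K_F\le r(n+1)d$. Put
\[
H':=H+\pi^*\pi_*(G+rB_1),\qquad V_j:=H^0(F,jH')\subset K.
\]
Then $H'\geq H+G+rB_1$, and $H'\sim d'H$ with $d'\le1+2d^2+r(n+1)d$. Lemma \ref{l count}(1) gives $\dim_\kappa V_j\le(n+1)d(d'j)^n$ for $j\geq1$.

We have $K_F\le H'$. By (\ref{e A}) and (\ref{e div}), for $a\in V_j$ and a prime divisor $Q\subset F$,
\[
\ord_Q(T^ea)>-(j/q+1)\ord_QH'-1.
\]
So $V_\bullet$ has cost $2$.

Choose an affine open subset $Z_0\subset Z$ containing the generic point of the centre of $P$. For some $j>0$, a finite set $\mathfrak a\subset K^\times$ of sections generates $\MO_X(jS)$ over $Z_0$. Since $S|_F\le-rK_F\le r(n+1)H'$, we have $\mathfrak a\subset V_{(n+1)l}$ for $l=rj$. Every $w\in\Val$ has a centre on $f^{-1}(Z_0)$, so
\[
\phi(w)=-w(S)/r.
\]
As $S$ is Cartier, $r\phi(w)\in\Gamma_w$. We have obtained a datum of type $(n,D,r)$, where $D$ depends only on $n,d,r$.

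\begin{step}
Conclusion.
\end{step}

Choose $b_i\in K^\times$ with $\dv_Fb_i=r(B_i-B_1)$. Then $b_i\in V_1$. The $\R$-divisor
\[
K_X+B+\frac1rS-\frac1r\sum\beta_i\dv_Xb_i
\]
is vertical and $\R$-linearly trivial over $Z$. By rational linear algebra, a vertical real combination of principal divisors is a real combination of vertical principal divisors. The latter come from $Z$, since $H^0(F,\MO_F)=\kappa$. So the displayed divisor equals $f^*\Theta$ for an $\R$-Cartier $\R$-divisor $\Theta$ on $Z$.

Let $E$ lie above $P$, and put $v=\ord_E/m(E)$. By (\ref{e div}),
\begin{equation}\label{e final}
\frac{a(E,X,B)}{m(E)}=A(v)-v(K_X+B)=\Psi(v)-\frac1r\sum\beta_iv(b_i)-\ord_P\Theta.
\end{equation}
Apply Theorem \ref{t val} to $v$ and $\mathfrak b=\{b_i\}$. For at least one of the resulting valuations $w$, the right-hand side of (\ref{e final}) at $w$ is at most its value at $v$. Write $w=\ord_{E'}/m(E')$. Since $\Gamma_w\subset\frac1N\Z$, the integer $m(E')$ divides $N$.
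\end{proof}

\subsection{Applications}

In this subsection, $N$ is the constant of Theorem \ref{intro main}.

\begin{cor}\label{c CY}
In the situation of Theorem \ref{intro CY}, $t_P(X,B)\geq\epsilon/N$ for every prime divisor $P$ over $Z$.
\end{cor}

\begin{proof}
Apply Theorem \ref{intro main} with $S=0$, and note that $a(E',X,B)/m(E')\geq\epsilon/N$.
\end{proof}

\begin{cor}\label{c Fano}
In the situation of Theorem \ref{intro Fano}, $t_P(X,0)\geq1/(rN)$ for every prime divisor $P$ over $Z$. Every prime divisor $E\subset X$ above $P$ satisfies $m(E)\le rN$.
\end{cor}

\begin{proof}
Apply Theorem \ref{intro main} with $B=0$ and $S=-rK_X$. Since $X$ is klt and $rK_X$ is Cartier, $a(E',X,0)\geq1/r$. For the last assertion, use $a(E,X,0)=1$.
\end{proof}

\begin{cor}\label{c dP}
Let $f:X\to Z$ be a fibration of relative dimension two over a perfect field of positive characteristic. Assume that $X$ is klt, $rK_X$ is Cartier, and $-K_X$ is $f$-ample. Then $t_P(X,0)$ is bounded below by a positive constant depending only on $r$ and $\dim X$.
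\end{cor}

\begin{proof}
The generic fibre is a $\frac1r$-lc del Pezzo surface over a field $\kappa$ with $[\kappa:\kappa^p]=p^{\dim Z}$. For fixed $r$ and $\dim Z$, such surfaces form a bounded family over $\Z$. This is \cite[Theorem 1.1]{Tan26} in the regular case and \cite[Theorem 1.1]{BTW26} in general. So $f$ is of type $(2,d)$ with $d$ depending only on $r$ and $\dim X$, and Corollary \ref{c Fano} applies.
\end{proof}

Finally, let $f$ be of type $(n,d)$, and let $(X,B)$ be lc with $K_X+B\sim_{\R,Z}0$ and $r(K_F+B|_F)\sim0$. Choose $g\in K(X)^\times$ and $\Theta$ with
\[
K_X+B+\frac1r\dv g=f^*\Theta.
\]
For a proper birational morphism $\mu:Z'\to Z$ from a normal variety, let $B_{Z'}$ be the trace of the discriminant b-divisor. The \emph{moduli part} is $M_{Z'}:=\mu^*\Theta-K_{Z'}-B_{Z'}$.

\begin{cor}\label{c denominators}
For every such $Z'$, the divisor $rNM_{Z'}$ has integer coefficients.
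\end{cor}

\begin{proof}
Another choice of $K_X$ or $g$ changes $\Theta$ by $\frac1r$ times a principal divisor. So we may use (\ref{e final}) with $S=\dv g$, $B_1=B|_F$ and $b_1=1$. It shows that
\[
\frac{a(E',X,B)}{m(E')}+\ord_P\Theta\in\frac1{rN}\Z
\]
whenever $m(E')$ divides $N$. By Theorem \ref{intro main}, such $E'$ suffice to compute $t_P(X,B)$, which is finite because $(X,B)$ is lc. Hence $t_P(X,B)+\ord_P\Theta\in\frac1{rN}\Z$. This number differs from the coefficient of $P$ in $M_{Z'}$ by an integer.
\end{proof}

\end{document}
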